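\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{claim}[thm]{Claim}
\newtheorem{cons}[thm]{Construction}
\newcommand{\F}{\mathbf{F}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\w}{\mathbf{w}}

\title{Abundant packings from polynomials\\ and choosability with separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A family of $k$-subsets of a $v$-set, any two sharing fewer than $t$ points,
is an {\it abundant} packing if it has more than $v$ members.
F\"uredi, Kostochka and Kumbhat proved that the least such $v$ is
$v_0(k,t)=(1+o(1))k^2/(t-1)$. We give a short proof. The lower bound comes from
one linear dependence, and the upper bound from the graphs of the polynomials
$b(x-a)^{t-1}$. No result on primes in arithmetic progressions is needed.
The lower bound is attained for infinitely many $k$.

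Let $\chi_\ell(K_n,c)$ be the least list size that guarantees a proper coloring of $K_n$
when any two lists share at most $c$ colors. We recover the result of the same authors that
$\chi_\ell(K_n,c)\sim\sqrt{cn}$, together with all their exact values.
For $c\ge2$ we obtain the exact value on longer intervals of $n$.
\end{abstract}

\section{Preliminaries on packings}\label{s1}

A {\em $(v,k,t)$ packing} of size $b$ is a family $E_1,\dots,E_b$ of $k$-subsets
({\em blocks}) of a $v$-set such that $|E_i\cap E_j|<t$ whenever $i\ne j$.
Write $P(v,k,t)$ for the largest possible size. The packing is {\em abundant} if $b>v$, and
$v_0(k,t)$ is the least $v$ for which an abundant $(v,k,t)$ packing exists.
Throughout, $k\ge1$ and $c:=t-1\ge1$.

Abundant packings are the obstructions in Hall's Theorem~\cite{Hall}. It says that one can pick
distinct elements $x_i\in E_i$ from finite sets $E_1,\dots,E_n$ if and only if
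\begin{equation}\label{hall}
 \Big|\bigcup_{i\in I}E_i\Big|\ge |I|\quad\text{for every } I\subseteq\{1,\dots,n\}.
\end{equation}

We use two textbook facts from number theory (see~\cite{HW}). The first is Euler's theorem:
$p^{\varphi(c)}\equiv1\pmod c$ if $p$ is coprime to $c$.
The second is the Prime Number Theorem, and we need only its consequence that
\begin{equation}\label{pnt}
 \text{the least prime greater than $x$ is $(1+o(1))x$ as $x\to\infty$.}
\end{equation}

\section{Main result and its application}\label{s2}

Our purpose is a simple proof of the following theorem.

\begin{thm}[F\"uredi, Kostochka and Kumbhat~\cite{FKK}]\label{main}
For fixed $t\ge2$ and $k\to\infty$, we have $v_0(k,t)=(1+o(1))\dfrac{k^2}{t-1}$.
\end{thm}

It rests on two statements, each proved in one paragraph (in Sections~\ref{s3} and~\ref{s4}).

\begin{claim}\label{lower}
Every abundant $(v,k,c+1)$ packing has $v\ge k^2/c$.
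\end{claim}

\begin{cons}\label{affine}
Let $q>k+c$ be a prime power with $q\equiv1\pmod c$. Then there is an abundant
$(v,k,c+1)$ packing with $v=k\left(\frac{q-1}{c}+1\right)$.
\end{cons}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $m=\varphi(c)$, let $p$ be the least prime greater than $(k+c)^{1/m}$, and let $q=p^m>k+c$.
For large $k$ we have $p>c$, so $q\equiv1\pmod c$ by Euler's theorem.
Since $m$ is fixed, \eqref{pnt} gives $q=(1+o(1))k$. By Claim~\ref{lower} and
Construction~\ref{affine},
\[
 \frac{k^2}{c}\le v_0(k,c+1)\le k\left(\frac{q-1}{c}+1\right)=(1+o(1))\frac{k^2}{c}.\qedhere
\]
\end{proof}

The proof in~\cite{FKK} combines Johnson's bound~\cite{Johnson} with a hypergraph of
F\"uredi~\cite{F} on equivalence classes of vectors. It adds further blocks to make this
hypergraph abundant, and reaches every $k$ by monotonicity and a theorem on primes in short
intervals of an arithmetic progression. Construction~\ref{affine} is abundant as it stands and
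has block size exactly $k$, and the choice $q=p^{\varphi(c)}$ removes the progressions.
(If one does take $q=k+O(k^{0.6})$ from the theorem on primes quoted in~\cite{FKK}, the last
display gives the error term $O(k^{1.6})$ obtained there.)

The application concerns list colorings. A {\em $(k,c)$-list} $L$ for a graph $G$ gives each
vertex $u$ a set $L(u)$ of $k$ colors, so that adjacent vertices share at most $c$ colors.
Call $L$ {\em bad} if $G$ has no proper coloring in which every $u$ gets a color from $L(u)$.
The least $k$ for which no $(k,c)$-list is bad is denoted by $\chi_\ell(G,c)$.
This parameter is due to Kratochv\'{\i}l, Tuza and Voigt~\cite{KTV}, who found the order of
magnitude of $\chi_\ell(K_n,c)$ and asked about the limit of $\chi_\ell(K_n,c)/\sqrt{cn}$.
The limit was shown to be $1$ in~\cite{FKK}, where exact values were also found on infinitely many
intervals of $n$. We prove both results in Section~\ref{s5}.

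\section{A sharp lower bound}\label{s3}

\begin{proof}[Proof of Claim~\ref{lower}]
Let $\e_1,\dots,\e_b\in\mathbb R^v$ be the characteristic vectors of the blocks.
Since $b>v$, they are linearly dependent. Separating the positive and the negative coefficients
of a dependence, we get
\[
 \w:=\sum_{i\in I}\alpha_i\e_i=\sum_{j\in J}\alpha_j\e_j ,
\]
where $I$ and $J$ are disjoint, not both empty, and all the coefficients are positive.
The coordinates of $\w$ add up to $k\sum_{I}\alpha_i=k\sum_{J}\alpha_j$, so we may scale to
make $\sum_I\alpha_i=\sum_J\alpha_j=1$. By the Cauchy--Schwarz inequality,
\[
 k^2=\Big(\sum_x w_x\Big)^2\le v\,(\w\cdot\w)
 =v\sum_{i\in I}\sum_{j\in J}\alpha_i\alpha_j|E_i\cap E_j|\le vc.\qedhere
\]
\end{proof}

The idea is classical. Splitting a dependence by signs goes back to Radon~\cite{Radon}, and the
claim is a case of Rankin's bound~\cite{Rankin} on vectors with pairwise obtuse angles.
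Agrell, Vardy and Zeger~\cite{AVZ} applied such spherical bounds to constant-weight codes, that is,
to packings. Here the claim replaces both lower bounds used in~\cite{FKK}, namely Johnson's bound and
the refinement of it needed for the exact values. It cannot be improved in general,
see~\eqref{exact}.

\section{Construction of the packings}\label{s4}

Let $q\equiv1\pmod c$ be a prime power, let $\F$ be the field of order $q$, and let $H$ be the group
of nonzero $c$th powers in $\F$. As the multiplicative group of $\F$ is cyclic,
$h:=|H|=(q-1)/c$.

\begin{proof}[Proof of Construction~\ref{affine}]
Fix a $k$-set $X\subseteq\F$. The $qh$ polynomials
\begin{equation}\label{poly}
 f(x)=b(x-a)^c\qquad(a\in\F,\ b\in H)
\end{equation}
are distinct, and all their values lie in $H\cup\{0\}$. So their graphs
$\{(x,f(x)):x\in X\}$ are $k$-subsets of $X\times(H\cup\{0\})$, a set of $v=k(h+1)$ points.
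Two graphs share at most $c$ points, because a nonzero polynomial of degree at most $c$ has at most
$c$ roots. The packing is abundant, since $(q-k)h>ch=q-1\ge k$, that is, $qh>v$.
\end{proof}

The proof of Theorem~\ref{main} is now complete. For the exact values, and only for them, we
evaluate the polynomials at infinity as well.

\begin{cons}[cf.~\cite{FKK}]\label{projective}
If $q\equiv1\pmod c$ is a prime power and $c<q-1$, then
\[
 P\left(\frac{q^2-1}{c}+1,\,q,\,c+1\right)\ge\frac{q^2-1}{c}+\left\lfloor\frac{q+1}{c}\right\rfloor.
\]
\end{cons}

\begin{proof}
Take the polynomials~\eqref{poly} and the $h$ constant polynomials with value in $H$. There are
$(q+1)h=(q^2-1)/c$ in all. Let $X=\F\cup\{\infty\}$, and define $f(\infty)$ to be the coefficient of
$x^c$ in $f$. Each of our polynomials has exactly one zero on $X$, and its other $q$ values lie
in $H$. Two of them still agree at no more than $c$ points of $X$, for if they agree at $\infty$,
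then their difference has degree less than $c$.

Choose $\lfloor(q+1)/c\rfloor$ disjoint $c$-sets $C_i\subseteq X$. On the point set
$(X\times H)\cup\{*\}$, where $*$ is a new point, take the blocks
\[
 B_f=\{(x,f(x)):x\in X,\ f(x)\ne0\}\qquad\text{and}\qquad D_i=(C_i\times H)\cup\{*\}.
\]
Each has $q=ch+1$ elements. We have seen that two blocks $B_f$ share at most $c$ points. Two blocks
$D_i$ share only $*$, and $B_f$ meets $D_i$ at most once for each $x\in C_i$.
\end{proof}

Since $c$ is a proper divisor of $q-1$, we have $\lfloor(q+1)/c\rfloor\ge2$, so this packing is
abundant. It has $\lceil q^2/c\rceil$ points, and therefore Claim~\ref{lower} gives
\begin{equation}\label{exact}
 v_0(q,c+1)=\lceil q^2/c\rceil
\end{equation}
for all $q$ and $c$ as in Construction~\ref{projective}.

The underlying incidence structure is F\"uredi's~\cite{F}. Construction~\ref{projective} is the
packing of~\cite{FKK} in different coordinates: the class $\langle x,y\rangle$ with $y\ne0$ there is
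the point $(x/y,y^{-c})$ here. Construction~\ref{affine} is essentially its affine part; compare the
graphs of Lazebnik and Mubayi~\cite{LM} and the survey~\cite[Section~3.4]{FS}.
The polynomial form reduces the verification to counting roots.
Graphs of polynomials have been used as packings at least since Kautz and Singleton~\cite{KS}, and
Taranchuk~\cite{T} used additive polynomials with few values in a similar way.

\section{List colorings of complete graphs}\label{s5}

\begin{thm}\label{lists}
Let $c\ge1$. Then $\chi_\ell(K_n,c)\le\lfloor\sqrt{c(n-1)}\rfloor+1$ for every $n\ge1$. Moreover,\\
$(i)$ $\chi_\ell(K_n,c)/\sqrt{cn}\to1$ as $n\to\infty$;\\
$(ii)$ if $q\equiv1\pmod c$ is a prime power and $c<q-1$, then $\chi_\ell(K_n,c)=q+1$ whenever
\[
 q^2\le c(n-1)<(q+1)^2 .
\]
\end{thm}

\begin{proof}
As in~\cite{FKK}, where the use of Hall's Theorem is credited to Vizing, we first show that
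\begin{equation}\label{dict}
 \chi_\ell(K_n,c)>k\quad\Longleftrightarrow\quad v_0(k,c+1)\le n-1 .
\end{equation}
A bad list stays bad when colors are deleted, so the left side says that $K_n$ has a bad
$(k,c)$-list. In such a list, by~\eqref{hall}, some $b\le n$ of the sets have a union of size
$v<b$. They form an abundant packing with $v\le n-1$. Conversely, given an abundant
$(v,k,c+1)$ packing with $v\le n-1$, assign $v+1$ of its blocks to $v+1$ vertices, and give every
other vertex $k$ colors of its own. This $(k,c)$-list is bad.

For $k=\lfloor\sqrt{c(n-1)}\rfloor+1$, Claim~\ref{lower} gives $v_0(k,c+1)\ge k^2/c>n-1$.
The upper bound now follows from~\eqref{dict}.

For $(i)$, fix $0<\varepsilon<1$ and let $k=\lfloor(1-\varepsilon)\sqrt{cn}\rfloor$.
By Theorem~\ref{main}, $v_0(k,c+1)\le n-1$ for large $n$. Hence
$\chi_\ell(K_n,c)\ge k+1>(1-\varepsilon)\sqrt{cn}$, and with the upper bound this proves $(i)$.

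In $(ii)$ the upper bound equals $q+1$. Also $n-1\ge\lceil q^2/c\rceil=v_0(q,c+1)$
by~\eqref{exact}, so $\chi_\ell(K_n,c)>q$ by~\eqref{dict}.
\end{proof}

In~\cite{FKK} the value $q+1$ is established for
\[
 q^2+c-1\le c(n-1)\le q^2+q+\frac{2(q-c+1)}{c+1}.
\]
The left end is at least $q^2$ and the right end is at most $q^2+2q$, so $(ii)$ covers this whole
range. For $c=1$ the two ranges coincide. For fixed $c\ge2$ and large $q$, the range in $(ii)$ is
longer by a factor of about $2(c+1)/(c+3)$.

It is conjectured in~\cite{FKK} that $K_n$ maximizes $\chi_\ell(G,c)$ among graphs on $n$ vertices.
The argument above depends on Hall's Theorem and does not address this.
See~\cite{GGT} for multicolorings of complete graphs from separated lists, and~\cite{EKT} for other
classes of graphs.

\begin{thebibliography}{99}

\bibitem{AVZ} E. Agrell, A. Vardy and K. Zeger, Upper bounds for constant-weight codes,
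{\em IEEE Trans. Inform. Theory} {\bf 46} (2000), 2373--2395.

\bibitem{EKT} L. Esperet, R. J. Kang and S. Thomass\'e, Separation choosability and dense bipartite
induced subgraphs, arXiv:1802.03727.

\bibitem{F} Z. F\"uredi, New asymptotics for bipartite Tur\'an numbers,
{\em J. Combin. Theory Ser. A} {\bf 75} (1996), 141--144.

\bibitem{FKK} Z. F\"uredi, A. Kostochka and M. Kumbhat, Minimal abundant packings and choosability
with separation, arXiv:1303.4030.

\bibitem{FS} Z. F\"uredi and M. Simonovits, The history of degenerate (bipartite) extremal graph
problems, arXiv:1306.5167.

\bibitem{GGT} J.-C. Godin, R. Grisot and O. Togni, On list coloring with separation of the complete
graph and set system intersections, arXiv:2209.03436.

\bibitem{Hall} P. Hall, On representatives of subsets,
{\em J. London Math. Soc.} {\bf 10} (1935), 26--30.

\bibitem{HW} G. H. Hardy and E. M. Wright, {\em An Introduction to the Theory of Numbers},
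5th ed., Oxford University Press, 1979.

\bibitem{Johnson} S. M. Johnson, A new upper bound for error-correcting codes,
{\em IRE Trans. Inform. Theory} {\bf 8} (1962), 203--207.

\bibitem{KS} W. H. Kautz and R. C. Singleton, Nonrandom binary superimposed codes,
{\em IEEE Trans. Inform. Theory} {\bf 10} (1964), 363--377.

\bibitem{KTV} J. Kratochv\'{\i}l, Zs. Tuza and M. Voigt, Brooks-type theorems for choosability with
separation, {\em J. Graph Theory} {\bf 27} (1998), 43--49.

\bibitem{LM} F. Lazebnik and D. Mubayi, New lower bounds for Ramsey numbers of graphs and
hypergraphs, {\em Adv. in Appl. Math.} {\bf 28} (2002), 544--559.

\bibitem{Radon} J. Radon, Mengen konvexer K\"orper, die einen gemeinsamen Punkt enthalten,
{\em Math. Ann.} {\bf 83} (1921), 113--115.

\bibitem{Rankin} R. A. Rankin, The closest packing of spherical caps in $n$ dimensions,
{\em Proc. Glasgow Math. Assoc.} {\bf 2} (1955), 139--144.

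\bibitem{T} V. Taranchuk, A new lower bound for the multicolor Ramsey number $r_k(K_{2,t+1})$,
arXiv:2411.14364.

\end{thebibliography}

\end{document}
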